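\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title[Stable Capillary Minimal Hypersurfaces]
{Stable Capillary Minimal Hypersurfaces in $\R^4_+$ and $\R^5_+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a connected, properly embedded, stable capillary minimal
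hypersurface in $\R^4_+$ or $\R^5_+$ is flat, for every contact angle
$\theta\in(0,\pi)$ and with no assumption on volume growth. For complete
two-sided stable immersions in $\R^4_+$ we obtain flatness whenever
$|\cos\theta|<\sin^2\theta$.
\end{abstract}
\maketitle

\section{Introduction}

Schoen--Simon--Yau \cite{SSY} showed that a complete two-sided stable minimal
hypersurface in $\R^{n+1}$, $n\le5$, is flat if it has Euclidean volume growth.
The growth hypothesis was removed by Chodosh--Li \cite{CL} in $\R^4$, by
Chodosh--Li--Minter--Stryker \cite{CLMS} in $\R^5$, and by Mazet \cite{Mazet} in
$\R^6$. A proof of flatness in $\R^7$ has been announced by Hong--Li--Wang
\cite{HLW}.

In the half-space $\R^{n+1}_+$ one asks the same question about stable minimal
hypersurfaces that meet $\partial\R^{n+1}_+$ at a constant angle $\theta$. For
$n=2$ they are flat for all $\theta$ \cite{HS,LZZ,DD}. For $n\ge3$,
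Li--Zhou--Zhu \cite{LZZ} treated immersions with Euclidean volume growth when
$n\le5$ and $\theta$ is close to $\pi/2$. Wang--Zhang \cite{WZ} reached all
angles for $n\le4$, for properly embedded hypersurfaces, again assuming Euclidean
volume growth. To our knowledge, the only result for $n\geq3$ and
$\theta\ne\pi/2$ that covers general stable hypersurfaces without a growth
hypothesis is due to Li--Lu--Xia \cite{LLX}. They proved flatness of complete
two-sided stable immersions in $\R^4_+$ for
\[
 |\cot\theta|<4\,\Gamma(3/4)^2/\Gamma(1/4)^2,
 \qquad\text{that is,}\qquad 65.44\ldots^\circ<\theta<114.55\ldots^\circ .
\]

Our main theorem needs neither the angle restriction nor the growth hypothesis
in the embedded case, and it also holds one dimension higher.

\begin{theorem}\label{thm:main}
Let $n\in\{3,4\}$ and $\theta\in(0,\pi)$. Every connected, properly embedded,
two-sided stable capillary minimal hypersurface $M^n\subset\R^{n+1}_+$ with
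contact angle $\theta$ is flat. The same holds for $n=5$ if
$|\theta-90^\circ|<16.664^\circ$.
\end{theorem}

For immersions we enlarge the interval of \cite{LLX}.

\begin{theorem}\label{thm:immersed}
Let $X:(M^3,\partial M)\to(\R^4_+,\partial\R^4_+)$ be a complete, connected,
two-sided stable capillary minimal immersion. If
\begin{equation}\label{eq:angle}
 |\cos\theta|<\sin^2\theta,
 \qquad\text{that is,}\qquad 51.82\ldots^\circ<\theta<128.17\ldots^\circ,
\end{equation}
then $X$ is flat.
\end{theorem}

We expect Theorem~\ref{thm:immersed} to hold for all angles, but we have not
proved this. In $\R^4_+$ the case left open is that of immersions which are not
proper embeddings and have $|\cos\theta|\ge\sin^2\theta$.

Theorem~\ref{thm:main} follows from the theorem of Wang--Zhang and a local area
bound with a universal constant. Let $B_R$ be the open ball of radius $R$ about
the origin. We call $M$ an \emph{interface in $B_R$} if it is properly embedded
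in $\R^{n+1}_+\cap B_R$ and is the relative boundary of a relatively open set
$\Omega$ whose outer unit normal is the chosen normal $\nu$ of $M$. A connected
properly embedded hypersurface separates $\R^{n+1}_+$, so it restricts to an
interface in every ball.

\begin{theorem}\label{thm:area}
Let $3\le n\le5$ and $\theta\in(0,\pi)\setminus\{\pi/2\}$. There are
$\sigma,C>0$, depending only on $n$ and $\theta$, such that every stable
capillary minimal interface $M^n$ in $B_3$ with contact angle $\theta$ and
$0\in\partial M$ satisfies $|M\cap B_\sigma|\le C$.
\end{theorem}

This fails for $\theta=\pi/2$, as many parallel vertical half-hyperplanes show.
Inserting Theorem~\ref{thm:area} into the curvature estimate of Wang--Zhang
(Theorem~\ref{known:WZ} below) removes the area hypothesis from that estimate.

\begin{corollary}
Let $n$ and $\theta\ne\pi/2$ be as in Theorem~\ref{thm:main}, and let $M$ be as
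in Theorem~\ref{thm:area}. Then its second fundamental form satisfies
$|h|\le C(n,\theta)$ on $M\cap B_{\sigma/2}$.
\end{corollary}

\medskip
\noindent\textbf{Strategy and proof outline.}
Suppose $\theta<\pi/2$ and cut an interface with a vertical two-plane. The two
curves issuing from the ends of a wetted interval lean toward each other. They
cannot cross, so one of them turns by a definite angle. A large boundary
therefore forces a large amount of curvature in a thin layer above
$\partial\R^{n+1}_+$.

Stability bounds the curvature, but a standard cutoff gives a bound in terms of
the unknown area of $M$. We use instead a capacitary potential $u$ of
$\partial M$. Since $u$ is constant on $\partial M$, the boundary term in
Reilly's formula \cite{Reilly} is exactly the boundary term in the stability
inequality for $|\nabla u|$. This bounds the energy of $u$ by the area of
$\partial M$ alone, for every angle. The two estimates together give a universal
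bound for the area of $\partial M$, in all dimensions
(Section~\ref{sec:capacity}). In Section~\ref{sec:growth} we show that
$u\ge1/2$ on all of $M$ near a boundary point, which gives
Theorem~\ref{thm:area}. Universal perimeter bounds under stability are known, by
a different mechanism, for nonlocal minimal surfaces \cite{CSV}. Our
nondegeneracy estimate \eqref{eq:nondeg} is a capillary counterpart of a theorem
of Kamburov--Wang \cite{KW} on the one-phase problem.

For Theorem~\ref{thm:immersed} we replace the conformal $\mu$-bubbles of
\cite{LLX} by the Green function method of Chodosh--Li \cite{CL}, which builds on
\cite{Stern,MW}. For the Neumann Green function the boundary terms cancel at
every angle (Section~\ref{sec:green}). We conclude with the one-end theorem of
\cite{LLX} and an $L^3$ curvature estimate proved in Appendix~\ref{app}.

\section{Preliminaries on stable capillary hypersurfaces}

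We use the sign conventions of \cite{LLX}. Let $n\ge3$,
$\R^{n+1}_+=\{x_{n+1}\ge0\}$ and $E=E_{n+1}$. Let $X:M^n\to\R^{n+1}_+$ be a smooth
minimal immersion with unit normal $\nu$ and
$X^{-1}(\partial\R^{n+1}_+)=\partial M$. We write $M\cap B_r$ for $X^{-1}(B_r)$
and $B_M(x,r)$ for an intrinsic ball. Put
\[
 h(U,V)=\langle\bar\nabla_U\nu,V\rangle,\qquad
 z=\langle X,E\rangle,\qquad t=\langle\nu,E\rangle .
\]
Then $\Delta z=0$, $|\nabla z|=|\nu-tE|\le1$, $\nabla t=h(\nabla z)$ and
$\Delta t=-|h|^2t$. The scalar curvature is $-|h|^2$, and
$\Ric\ge-\frac{n-1}{n}|h|^2$.

Let $\mu$ be the outer conormal of $\partial M$. The contact angle condition
reads
\[
 \nu=\cos\theta\,E+\sin\theta\,\bar\nu,\qquad
 \mu=-\sin\theta\,E+\cos\theta\,\bar\nu ,
\]
where $\bar\nu$ is a unit normal of $\partial M$ in $\partial\R^{n+1}_+=\R^n$. It
implies that $\mu$ is a principal direction of $h$, and that the second
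fundamental form of $\partial M$ in $M$ is
$h^{\partial M}=\cot\theta\,h|_{T\partial M}$. Hence
\[
 q:=\cot\theta\,h(\mu,\mu)=-\tr h^{\partial M}.
\]
A \emph{test function} is a compactly supported Lipschitz function on $M$, not
necessarily zero on $\partial M$. Stability means that
\begin{equation}\label{eq:stab}
 \int_M|h|^2f^2+\int_{\partial M}qf^2\le\int_M|\nabla f|^2
\end{equation}
for all test functions. Unless stated otherwise, $c$ and $C$ are positive
constants depending only on $n$ and $\theta$.

\begin{lemma}
There is $\eps_0=\eps_0(n,\theta)\in(0,1)$ such that, if $M$ is stable, every test
function $f$ satisfies
\begin{gather}
 \sin\theta\int_{\partial M}f=-\int_M\langle\nabla f,\nabla z\rangle,
 \label{eq:trace}\\
 \|f\|_{L^{n/(n-1)}}\le C\|\nabla f\|_{L^1},\qquad
 \|f\|_{L^{2n/(n-2)}}\le C\|\nabla f\|_{L^2},\label{eq:sob}\\
 \int_M|h|^2f^2\le C\int_M|\nabla f|^2,\label{eq:h2}\\
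 \frac{n-1}{n}\int_M|h|^2f^2+\int_{\partial M}qf^2
 \le(1-\eps_0)\int_M|\nabla f|^2.\label{eq:strict}
\end{gather}
\end{lemma}

\begin{proof}
The first three statements are known \cite{HS,LZZ,WZ}; we recall the arguments.
Identity \eqref{eq:trace} is the divergence theorem for $f\nabla z$. It controls
the boundary term in the Michael--Simon inequality \cite{MS}, which gives
\eqref{eq:sob}. The function $F=1-t\cos\theta\in[1-|\cos\theta|,2]$ satisfies
$\Delta F+|h|^2F=|h|^2$ and $\partial_\mu F=qF$. So \eqref{eq:stab} for $Ff$ becomes
$\int F|h|^2f^2\le\int F^2|\nabla f|^2$, which gives \eqref{eq:h2}.

Since $|\nabla F|\le|h|$ and $|\Delta F|\le|h|^2$,
\[
 \int_{\partial M}qf^2=\int_M\Div(f^2\nabla\log F)
 \le C_1\int_M|h|^2f^2+\frac12\int_M|\nabla f|^2
\]
with $C_1=C_1(\theta)$. Multiply this by $\lambda=1/(n(1+C_1))$ and add
$1-\lambda$ times \eqref{eq:stab}. The result is \eqref{eq:strict} with
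$\eps_0=\lambda/2$.
\end{proof}

We rely on the following three results.

\begin{known}[\cite{CL,CLMS,Mazet}]\label{known:int}
For $3\le n\le5$, a complete two-sided stable minimal immersion
$M^n\to\R^{n+1}$ without boundary is flat. Consequently, by blow-up, any two-sided
stable minimal immersion satisfies $|h|(x)\le C_n/r$ whenever $B_M(x,r)$ is
relatively compact and disjoint from $\partial M$.
\end{known}

\begin{known}[{\cite[Corollaries 1.9, 1.10 and Remark 1.11]{WZ}}]\label{known:WZ}
Let $n$ and $\theta$ be as in Theorem~\ref{thm:main}, and let $M^n$ be a two-sided
stable capillary minimal hypersurface with contact angle $\theta$. If $M$ is
properly embedded in $\R^{n+1}_+$ and $|M\cap B_r|\le\Lambda r^n$ for all $r>0$,
then $M$ is flat. If $M$ is properly embedded in $\R^{n+1}_+\cap B_1$ and
$|M|\le\Lambda$, then $|h|\le C(n,\theta,\Lambda)$ on $M\cap B_{1/2}$.
\end{known}

\begin{known}[{\cite[Corollary 5]{LLX}}]\label{known:end}
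A complete, connected, two-sided stable capillary minimal immersion in $\R^4_+$
whose contact angle satisfies \eqref{eq:angle} has exactly one end.
\end{known}

\section{Capacity and area of the boundary}\label{sec:capacity}

In this section $M^n$ is stable and $n\ge3$ is arbitrary. Embeddedness is used
only in Proposition~\ref{prop:perimeter}.

\subsection{A capacitary potential}
We first combine Reilly's formula with stability. The exponent $\alpha$ is
introduced as in \cite{SSY}.

\begin{lemma}\label{lem:reilly}
Let $u$ be smooth on a relatively open set $U\subset M$ and constant on
$U\cap\partial M$, and put $w=|\nabla u|$. Suppose that $\alpha\ge1$ and
$(\alpha-1)^2<\frac1{n-1}+\eps_0$. Then every test function $\phi$ supported in
$U$ satisfies
\[
 \int_M|\nabla(w^\alpha\phi)|^2\le C(n,\theta,\alpha)
 \int_Mw^{2\alpha-2}\bigl(w^2|\nabla\phi|^2+(\Delta u)^2\phi^2\bigr).
\]
\end{lemma}

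\begin{proof}
Let $\mathcal B$ be the integral on the right, and put
$\mathcal A=\int w^{2\alpha-2}\phi^2|\nabla w|^2$ and $v=w^\alpha\phi$. Consider
the smooth vector field $Z=w\nabla w-(\Delta u)\nabla u$. By Bochner's formula,
\[
 \Div Z=|\nabla^2u|^2-(\Delta u)^2+\Ric(\nabla u,\nabla u).
\]
Splitting off the trace of $\nabla^2u$ gives
$|\nabla w|\le\sqrt{(n-1)/n}\,|\nabla^2u|+|\Delta u|/n$. Hence, almost everywhere,
\[
 \Div Z\ge\frac n{n-1}|\nabla w|^2-C|\nabla w||\Delta u|-(\Delta u)^2
 -\frac{n-1}n|h|^2w^2 .
\]
On $\partial M$ we have $\nabla u=u_\mu\mu$ and
$\Delta u=\nabla^2u(\mu,\mu)-qu_\mu$. Therefore $\langle Z,\mu\rangle=qw^2$.

Apply the divergence theorem to $(w^2+\eps)^{\alpha-1}\phi^2Z$ and let $\eps\to0$.
The integrands stay bounded, because $|Z|\le w(|\nabla w|+|\Delta u|)$. We obtain
\[
 \Bigl(\frac n{n-1}+2\alpha-2\Bigr)\mathcal A
 \le\frac{n-1}n\int_M|h|^2v^2+\int_{\partial M}qv^2
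 +C\bigl(\sqrt{\mathcal A\mathcal B}+\mathcal B\bigr),
\]
where $C$ may now depend on $\alpha$. By \eqref{eq:strict}, the two integrals on
the right add up to at most $(1-\eps_0)\int|\nabla v|^2$. Moreover
$\int|\nabla v|^2\le\alpha^2\mathcal A+C(\sqrt{\mathcal A\mathcal B}+\mathcal B)$.
The hypothesis on $\alpha$ implies
$\frac n{n-1}+2\alpha-2>(1-\eps_0)\alpha^2$. Thus $\mathcal A\le C\mathcal B$, and
the lemma follows.
\end{proof}

Assume now that $M\cap\overline{B_1}$ is compact, and let
\[
 \rho(x)=\tfrac14(1-|x|^2)_+ ,
\]
which is $\frac12$-Lipschitz on $\R^{n+1}$. Fix a smooth solution of
\begin{equation}\label{eq:potential}
 \Delta u=\rho^{-2}u\ \text{ in }M\cap B_1,\qquad
 u=1\ \text{ on }\partial M\cap B_1,\qquad 0\le u\le1 .
\end{equation}
To construct one, solve the equation on $M\cap B_r$, $r<1$, with Dirichlet data
$1$ on the whole boundary, and take a subsequential limit as $r\to1$.

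Schauder estimates on balls of radius comparable to $\rho$ show that
$\rho^j|\nabla^ju|$ is bounded for $j=1,2$. The bound depends on $M$ and is used
only qualitatively: it makes the functions and vector fields that we integrate by
parts below Lipschitz after extension by zero. We keep the notation
$w=|\nabla u|$.

\begin{proposition}\label{prop:capacity}
If $U$ is a union of components of $M\cap B_1$, then
\[
 \int_U\Bigl(u^2+\rho^2w^2+\rho^2u^2|h|^2+|\nabla(\rho^2w)|^2\Bigr)
 \le C\int_{U\cap\partial M}\rho .
\]
\end{proposition}

\begin{proof}
Let $I=\int_U(u^2+\rho^2w^2)$, which is finite, and let $\Gamma=U\cap\partial M$.
Apply \eqref{eq:h2} to $\rho u$. Apply Lemma~\ref{lem:reilly} with $\alpha=1$ and
$\phi=(\rho-\eps)_+^2$, and let $\eps\to0$. These give
\begin{equation}\label{eq:second}
 \int_U\rho^2u^2|h|^2+\int_U|\nabla(\rho^2w)|^2\le CI .
\end{equation}
It remains to estimate $I$. By \eqref{eq:trace} for $f=(\rho^2w)^2/\rho$ and by
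\eqref{eq:second},
\[
 \sin\theta\int_\Gamma\rho^3w^2
 \le\int_U\Bigl(2\rho w\,|\nabla(\rho^2w)|+\tfrac12\rho^2w^2\Bigr)\le CI .
\]
On the other hand,
\[
 \Div(\rho^2u\nabla u)=u^2+\rho^2w^2+2\rho u\langle\nabla\rho,\nabla u\rangle
 \ge\tfrac12(u^2+\rho^2w^2).
\]
Integrating this over $U$, we find
\[
 \frac I2\le\int_\Gamma\rho^2w
 \le\Bigl(\int_\Gamma\rho\Bigr)^{1/2}\Bigl(\int_\Gamma\rho^3w^2\Bigr)^{1/2}
 \le C\Bigl(I\int_\Gamma\rho\Bigr)^{1/2}.
\]
Hence $I\le C\int_\Gamma\rho$.
\end{proof}

\subsection{Slicing by vertical planes}

\begin{proposition}\label{prop:perimeter}
Let $\theta\ne\pi/2$, and let $M$ be a stable capillary minimal interface in $B_R$
for some $R>1$. Then $\int_{\partial M}\rho\le C$. In particular,
$|\partial M\cap B_{1/2}|\le C$.
\end{proposition}

\begin{proof}
Passing to the other side of $M$ replaces $(\nu,\theta)$ by $(-\nu,\pi-\theta)$,
so we may assume $\theta<\pi/2$. The number $b=\int_{\partial M}\rho$ is finite by
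properness. For $\tau\in(0,1)$ to be chosen, define
\[
 S=\{x\in M:z<\tau\rho\},\qquad
 \Psi=u|\nabla z|\cdot\rho\,(u|h|+w)\,\mathbf 1_S .
\]

\emph{Step 1: the integral of $\Psi$ is small compared with $b$.}
Identity \eqref{eq:trace} for $f=(\tau\rho-z)_+u^2$ reads
\[
 \int_Su^2|\nabla z|^2=\tau b\sin\theta
 +\int_S\bigl\langle\tau u^2\nabla\rho+2(\tau\rho-z)u\nabla u,\nabla z\bigr\rangle .
\]
Since $0\le\tau\rho-z\le\tau\rho$ on $S$, Proposition~\ref{prop:capacity} bounds
the right side by $C\tau b$. The Cauchy--Schwarz inequality and
Proposition~\ref{prop:capacity} then give
\begin{equation}\label{eq:Psi}
 \int_M\Psi\le C\sqrt\tau\,b .
\end{equation}

\emph{Step 2: counting boundary points on a line.}
The wetted region $W=\Omega\cap\R^n$ has boundary $\partial M$ in $B_R$ and outer
normal $\bar\nu$. Fix $e\in\{E_1,\dots,E_n\}$. Let $\ell\subset\R^n$ be a line
parallel to $e$ and transverse to $\partial M$, and put
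$\Pi_\ell=\ell\times[0,\infty)$. Let
\[
 P_\ell=\{x\in\ell\cap\partial M\cap B_1:
 |\langle\bar\nu(x),e\rangle|\ge n^{-1/2}\}.
\]
We claim that
\begin{equation}\label{eq:line}
 \sum_{x\in P_\ell}\rho(x)\le\frac C\tau
 +C\int_{M\cap\Pi_\ell}\Psi\,d\mathcal H^1 .
\end{equation}
Each $x\in P_\ell$ is an endpoint of a component $J$ of $W\cap\ell$. Distinct
components have disjoint closures, and each belongs to at most two points $x$.
Set
\[
 \lambda=\frac{\tau\cos\theta}8,\qquad
 \delta=\frac{\sin\theta\cos\theta}{4\sqrt n}.
\]
The ball of radius $\lambda\rho(x)$ about $x$ lies in $B_1$. So if
$|J|\ge\lambda\rho(x)$, then $\rho(x)\le\lambda^{-1}|J\cap B_1|$. Such points
contribute at most $4/\lambda$ to the sum in \eqref{eq:line}.

Suppose instead that $|J|<\lambda\rho(x)$, and let $x'\in\partial M\cap B_1$ be
the other endpoint of $J$. The function $\langle\bar\nu,e\rangle$ has opposite
signs at $x$ and $x'$, so
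\begin{equation}\label{eq:gap}
 |\nu(x)-\nu(x')|\ge n^{-1/2}\sin\theta>2\delta .
\end{equation}
Where $t>0$, the set $M\cap\Pi_\ell$ is locally a graph over $\ell$ with slope
$-\langle\nu,e\rangle/t$. Since $\bar\nu$ points out of $W$, the branches starting
at $x$ and at $x'$ both lie over $J$. For $y\in\{x,x'\}$, follow the branch from
$y$ until the first of these events:
\begin{enumerate}
\item[(i)] $|\nu-\nu(y)|=\delta$ or $u=1/2$;
\item[(ii)] its projection to $\ell$ reaches the other end of $J$.
\end{enumerate}
Up to that time we have
\[
 t\ge\tfrac12\cos\theta,\qquad |\nabla z|\ge\tfrac12\sin\theta,\qquad
 u\ge\tfrac12 .
\]
Thus the arc is a graph of length at most $2|J|/\cos\theta<\tau\rho(x)/4$. It stays
within distance $\rho(x)/2$ of $x$, so $\rho\ge\rho(x)/2$ on it and it lies in $S$.
The arc cannot end before (i) or (ii) occurs, because $M$ is properly embedded
and $J\cap\partial M=\emptyset$.

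If both arcs reached (ii), they would be graphs of nonnegative functions on
$\overline J$, one vanishing at $x$ and the other at $x'$. They would then meet.
As $M$ is embedded, the normal at the meeting point would be within $\delta$ of
both $\nu(x)$ and $\nu(x')$, contrary to \eqref{eq:gap}.

So one arc $\gamma$ stops at (i). It starts with $u=1$, so
$\int_\gamma(|h|+w)\ge\delta$, and therefore $\int_\gamma\Psi\ge c\rho(x)$. Arcs
over different intervals are disjoint. This proves \eqref{eq:line}.

\emph{Step 3: absorption.}
By Sard's theorem, \eqref{eq:line} holds for almost every line parallel to $e$.
Integrate it over the lines that meet $B_1$. On the left we use the area formula,
and on the right the coarea formula for the $1$-Lipschitz projection
$M\to e^\perp\cap\R^n$. This gives
\[
 n^{-1/2}\int_{\partial M\cap\{|\langle\bar\nu,e\rangle|\ge n^{-1/2}\}}\rho
 \le\frac C\tau+C\int_M\Psi .
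\]
The $n$ domains of integration on the left cover $\partial M$. Summing over $e$
and using \eqref{eq:Psi}, we get $b\le C/\tau+C\sqrt\tau\,b$. Choosing $\tau$ with
$C\sqrt\tau\le1/2$ finishes the proof.
\end{proof}

\section{Extrinsic volume growth and proof of Theorem \ref{thm:main}}
\label{sec:growth}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Let $u$ solve \eqref{eq:potential}, let $w=|\nabla u|$, and let
$d=\min\{1,\operatorname{dist}_M(\cdot,\partial M)\}$.
Proposition~\ref{prop:perimeter} for $\frac12M$ and
Proposition~\ref{prop:capacity} give
\begin{equation}\label{eq:universal}
 |\partial M\cap B_1|+\int_{M\cap B_1}
 \bigl(u^2+\rho^2w^2+|\nabla(\rho^2w)|^2\bigr)\le C .
\end{equation}
It therefore suffices to find $\sigma(n,\theta)>0$ such that $u\ge1/2$ on
$M\cap B_\sigma$.

\emph{Step 1: there is $\sigma_1(n,\theta)\in(0,1/10)$ such that}
\begin{equation}\label{eq:attached}
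 u\ge1/2\quad\text{on }M\cap B_{1/4}\cap\{d\le\sigma_1\}.
\end{equation}
Fix $\alpha\in(3/2,5/3)$ with $(\alpha-1)^2<\frac14+\eps_0$. Since $n\le5$, this
exponent is admissible in Lemma~\ref{lem:reilly}, and
\[
 2<2\alpha<\frac{2n}{n-2},\qquad p:=\frac{2\alpha n}{n-2}>n .
\]
By \eqref{eq:universal} and \eqref{eq:sob}, the integrals of $w^2$ and
$w^{2n/(n-2)}$ over $M\cap B_{3/4}$ are at most $C$. Hence so is that of
$w^{2\alpha}$. On the same set $|\Delta u|\le Cu\le C$, so
$w^{2\alpha-2}(\Delta u)^2\le C(w^{2\alpha}+u^2)$. Lemma~\ref{lem:reilly}, with a
cutoff between $B_{1/2}$ and $B_{3/4}$, and \eqref{eq:sob} now yield
\[
 \int_{M\cap B_{1/2}}w^p\le C .
\]

Let $y\in M\cap B_{2/5}$ with $0<d(y)<1/10$. By Theorem~\ref{known:int}, a
neighborhood $D\subset B_M(y,d(y)/2)$ of $y$ is a minimal graph over a tangent disc
of radius $c\,d(y)$, with scale-invariant bounds on all derivatives. The interior
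gradient estimate and the Poincar\'e inequality on $D$ give
\[
 w(y)\le Cd(y)^{-n/p}\|w\|_{L^p(D)}+Cd(y)\sup_D|\Delta u|\le Cd(y)^{-n/p}.
\]
If $x\in M\cap B_{1/4}$ and $d(x)<1/10$, we integrate this along a shortest path
from $x$ to $\partial M$. The result is $1-u(x)\le Cd(x)^{1-n/p}$, which implies
\eqref{eq:attached}.

\emph{Step 2: if $U_r$ is the component of $M\cap B_r$ containing $0$, then}
\begin{equation}\label{eq:nondeg}
 \sup_{U_r}z\ge c\,r\qquad\text{for }0<r\le1 .
\end{equation}
By scaling we may take $r=1$. Put $\Gamma=U_1\cap\partial M$,
$b_1=\int_\Gamma\rho$ and $m=\sup_{U_1}z$. The first inequality in \eqref{eq:sob}
gives the usual lower bound $|B_M(0,\sigma_1)|\ge c\sigma_1^n$. By
\eqref{eq:attached} and Proposition~\ref{prop:capacity},
\[
 c\sigma_1^n\le4\int_{U_1}u^2\le Cb_1 .
\]
Let $f=\rho u\,\mathbf 1_{U_1}$. As $z$ is harmonic and vanishes on $\partial M$,
\[
 \int_Mf^2|\nabla z|^2=-2\int_Mzf\langle\nabla f,\nabla z\rangle,
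 \qquad\text{so}\qquad \|f\nabla z\|_{L^2}\le2m\|\nabla f\|_{L^2}.
\]
By \eqref{eq:trace} for $f^2$ and Proposition~\ref{prop:capacity},
\[
 \sin\theta\int_\Gamma\rho^2\le2\|f\nabla z\|_{L^2}\|\nabla f\|_{L^2}
 \le4m\int_M|\nabla f|^2\le Cmb_1 .
\]
By \eqref{eq:universal}, $b_1^2\le|\Gamma|\int_\Gamma\rho^2\le Cmb_1$. Since $b_1$
is bounded below, so is $m$.

\emph{Step 3: there is $\sigma(n,\theta)\in(0,1/4)$ such that $d\le\sigma_1$ on
$M\cap B_\sigma$.}
Otherwise there are interfaces $M_j$ as in the theorem and points $x_j\in M_j$ with
$x_j\to0$ and $d(x_j)>\sigma_1$. By Theorem~\ref{known:int}, a neighborhood of
$x_j$ in $M_j\setminus\partial M_j$ is a graph of fixed radius with uniform bounds.
A subsequence of these graphs converges smoothly to a minimal graph in
$\{z\ge0\}$ that has $0$ as an interior point. By the strong maximum principle the
limit lies in $\{z=0\}$.

Consequently, for some fixed $r\in(0,1)$ and all large $j$, $M_j$ contains the
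graph $D_j$ of a positive function on $B_r\cap\R^n$, and these functions tend to
zero uniformly. Since $M_j$ is embedded, $D_j$ is open and closed in the part of
$M_j$ lying over $B_r\cap\R^n$. It does not contain $0$. So the component $U_r$ of
$M_j\cap B_r$ misses $D_j$ and lies below it. This contradicts \eqref{eq:nondeg}
for large $j$.

Steps 1 and 3 show that $u\ge1/2$ on $M\cap B_\sigma$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A properly embedded hypersurface is complete. If $\partial M=\emptyset$,
Theorem~\ref{known:int} applies directly. If $\theta=\pi/2$, reflection in
$\partial\R^{n+1}_+$ produces a smooth complete two-sided minimal hypersurface. It
is stable, because $q=0$ and \eqref{eq:stab} holds on each half. So
Theorem~\ref{known:int} applies again.

In the remaining case, translate horizontally so that $0\in\partial M$.
Theorem~\ref{thm:area} for $(\sigma/r)M$ gives $|M\cap B_r|\le Cr^n$ for every
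$r>0$. By Theorem~\ref{known:WZ}, $M$ is flat.
\end{proof}

\section{The Neumann Green function and proof of Theorem \ref{thm:immersed}}
\label{sec:green}

The next proposition holds for every contact angle. In this section constants may
depend on $M$.

\begin{proposition}\label{prop:parabolic}
Let $M^3\to\R^4_+$ be a complete, two-sided stable capillary minimal immersion
with bounded $|h|$. Suppose that $M$ is simply connected and has one end. Then
there are test functions $0\le\zeta_j\le1$ with $\zeta_j\to1$ pointwise and
$\int_M|\nabla\zeta_j|^3\to0$.
\end{proposition}

\begin{proof}
Fix a closed ball $K\subset M\setminus\partial M$ and a smooth $\psi\ge0$ supported
in $K$ with $\int\psi=1$. By \eqref{eq:sob}, the Lax--Milgram theorem and the
maximum principle, there is a smooth $G>0$ in $L^6(M)$ with
\[
 -\Delta G=\psi,\qquad \partial_\mu G=0\ \text{ on }\partial M .
\]
We now write $w=|\nabla G|$. Since $|h|$ is bounded, $M$ has uniform graph charts
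up to the boundary. The Harnack inequality and Schauder estimates give $w\le CG$.
Together with $G\in L^6$, this shows that $G\to0$ at infinity.

Let $s_0=\min_KG$, and let $s\in(0,s_0)$ be a regular value. Then
$\Sigma_s=\{G=s\}$ is a compact surface meeting $\partial M$ orthogonally, and
$\int_{\Sigma_s}w=1$. By the maximum principle, every component of $\{G>s\}$
contains $K$, and no component of $\{G<s\}$ is bounded. As $M$ has one end, both
sets are connected. If $\Sigma_s$ were disconnected, some loop would cross one of
its components exactly once, which is impossible in a simply connected manifold.
Hence $\chi(\Sigma_s)\le2$.

Let $K_\Sigma$ be the Gauss curvature of $\Sigma_s$, let $\kappa$ be the geodesic
curvature of $\partial\Sigma_s$, and put $T=\nabla G/w$. On $\Sigma_s$, the Bochner
formula and the Gauss equation give Stern's identity \cite{Stern}
\begin{equation}\label{eq:stern}
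 \Delta w=\frac{|\nabla^2G|^2}{2w}-\frac12|h|^2w-K_\Sigma w .
\end{equation}
On $\partial\Sigma_s$ we have $\kappa+h^{\partial M}(T,T)=-q$. Differentiating the
Neumann condition, as in Bray--Stern \cite{BS}, gives
\begin{equation}\label{eq:sternbdry}
 \partial_\mu w=-h^{\partial M}(T,T)\,w=(\kappa+q)w .
\end{equation}
Let $\phi$ be continuous and piecewise smooth, with compact support in $(0,s_0)$.
On $M$ we abbreviate $\phi(G)$ and $\phi'(G)$ to $\phi$ and $\phi'$. We claim that
\begin{equation}\label{eq:GB}
\begin{split}
 \int_M\Bigl(\frac{|\nabla^2G|^2}{2w}-\frac12|h|^2w\Bigr)\phi^2
 &-\int_{\partial M}qw\phi^2\\
 &+2\int_M\phi\phi'\langle\nabla G,\nabla w\rangle
 \le4\pi\int_0^{s_0}\phi^2\,ds ,
\end{split}
\end{equation}
where quotients by $w$ are taken to be zero on $\{w=0\}$.

To prove this, put $w_\eps=(w^2+\eps)^{1/2}$ and apply the divergence theorem to
$\phi^2\nabla w_\eps$. The critical values of $G$ in the support of $\phi$ form a
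compact null set; let $N$ be an open neighborhood of it. Over $G^{-1}(N)$ we use
only $\Delta w_\eps\ge-Cw$ and $|\partial_\mu w_\eps|\le Cw$. Over the complement we
let $\eps\to0$ and use \eqref{eq:stern}, \eqref{eq:sternbdry}, the coarea formula
and
\[
 \int_{\Sigma_s}K_\Sigma+\int_{\partial\Sigma_s}\kappa=2\pi\chi(\Sigma_s)\le4\pi .
\]
The errors are at most $C\int_N\phi^2(|\Sigma_s|+|\partial\Sigma_s|)\,ds$, and they
vanish as $N$ shrinks. This proves \eqref{eq:GB}.

In particular, $\sqrt w\,\phi$ belongs to $W^{1,2}$ and may be used in
\eqref{eq:stab}. Add the resulting inequality to \eqref{eq:GB}. The boundary
integrals cancel, and the remaining term in $|h|^2$ is nonnegative. Using
$|\nabla^2G|^2\ge\frac32|\nabla w|^2$, we obtain
\[
 \int_M\Bigl(\frac{\phi^2|\nabla w|^2}{2w}
 +\phi\phi'\langle\nabla G,\nabla w\rangle-(\phi')^2w^3\Bigr)
 \le4\pi\int_0^{s_0}\phi^2\,ds .
\]
Subtract the identity
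\[
 0=\int_M\Div\Bigl(\frac{\phi^2}Gw\nabla G\Bigr)
 =\int_M\Bigl[\frac{\phi^2}G\langle\nabla G,\nabla w\rangle
 +\Bigl(\frac{2\phi\phi'}G-\frac{\phi^2}{G^2}\Bigr)w^3\Bigr].
\]
The terms containing $\nabla w$ then add up to at least
$-\frac12(\phi'-\phi/G)^2w^3$. Hence
\begin{equation}\label{eq:moment}
 \int_M\Bigl(\frac\phi G+\phi'\Bigr)\Bigl(\frac\phi G-3\phi'\Bigr)w^3
 \le8\pi\int_0^{s_0}\phi^2\,ds .
\end{equation}

Where $\phi$ is a multiple of $s^a$, the integrand on the left equals
$(1+a)(1-3a)\phi^2G^{-2}w^3$. The coefficient is positive for $a=-1/2$ and for
$a=1/4$. For $0<2\eta<\delta<s_0/2$, take
\[
 \phi(s)=\min\{s^{-1/2},\,\delta^{-3/4}s^{1/4}\},
\]
multiplied by linear cutoffs on $[\eta,2\eta]$ and $[s_0/2,3s_0/4]$. The upper
cutoff region contributes a fixed constant to \eqref{eq:moment}. Since $w\le CG$
and $\int_{\Sigma_s}w=1$, we have $\int_{\{\eta<G<2\eta\}}w^3\le C\eta^2$. So the
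lower cutoff region contributes $O(\delta^{-3/2}\eta^{1/2})$. Letting $\eta\to0$,
we get, for small $\delta$,
\[
 \int_{\{\delta<G<s_0/2\}}|\nabla\log G|^3\le C|\log\delta| .
\]
Let $\zeta$ be $0$ on $\{G\le\delta\}$, equal to $1$ on $\{G\ge\sqrt\delta\}$, and
linear in $\log G$ in between. Then $\int_M|\nabla\zeta|^3\le C|\log\delta|^{-2}$,
and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:immersed}]
Suppose that $h(x_0)\ne0$. Let $x_j$ maximize
$|h|(x)\,(j-\operatorname{dist}_M(x,x_0))$ on $B_M(x_0,j)$, and rescale so that
$|h|(x_j)=1$. Then $|h|\le2$ on intrinsic balls about $x_j$ whose radii tend to
infinity. As in \cite{CL,HS}, after translations a subsequence converges smoothly
to a complete, connected, two-sided, stable, nonflat immersion with $|h|\le2$. By
Theorem~\ref{known:int} the limit has boundary, so it is a capillary immersion in
$\R^4_+$ with contact angle $\theta$.

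Stability is equivalent to the existence of $\varphi>0$ with
$\Delta\varphi+|h|^2\varphi=0$ and $\partial_\mu\varphi=q\varphi$ \cite{FCS,HS}, so
it lifts to the universal cover. We may thus assume that $M$ is nonflat and simply
connected, with $|h|\le2$. By Theorem~\ref{known:end}, $M$ has one end. Using the
functions $\zeta_j$ of Proposition~\ref{prop:parabolic} in
Proposition~\ref{prop:L3}, we find $\int_M|h|^3=0$, a contradiction.
\end{proof}

\appendix
\section{A scale-invariant curvature estimate}\label{app}

We follow Schoen--Simon--Yau \cite{SSY}. As in \cite[Appendix B]{LLX}, the
boundary terms of the Simons and stability inequalities are added before they are
estimated.

\begin{proposition}\label{prop:L3}
Let $M^3\to\R^4_+$ be a two-sided stable capillary minimal immersion with
$k:=|\cos\theta|/\sin^2\theta<1$. Then every test function $\zeta\ge0$ satisfies
\[
 \int_M|h|^3\zeta^3\le C(\theta)\int_M|\nabla\zeta|^3 .
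\]
\end{proposition}

\begin{proof}
Let $a=(|h|^2+\eps^2)^{1/2}$. Simons' identity
$\frac12\Delta|h|^2=|\nabla h|^2-|h|^4$ and the inequality
$|\nabla h|^2\ge\frac53|\nabla a|^2$ give
\[
 \Delta a\ge\frac{2|\nabla a|^2}{3a}-|h|^2a .
\]
Multiply by $\phi^2/2$, where $\phi$ is a test function, and integrate by parts.
Add \eqref{eq:stab} for $f=a^{1/2}\phi$. The terms
$\phi\langle\nabla\phi,\nabla a\rangle$ cancel, leaving
\begin{equation}\label{eq:SSY}
 \int_M\Bigl(\frac{|\nabla a|^2}{12a}+\frac12|h|^2a\Bigr)\phi^2
 \le\int_Ma|\nabla\phi|^2
 +\int_{\partial M}\Bigl(\frac12\partial_\mu a-qa\Bigr)\phi^2 .
\end{equation}

At a boundary point, diagonalize $h$ with $e_1=\mu$ and eigenvalues $\lambda_i$.
Differentiating $h(\mu,\cdot)|_{T\partial M}=0$ along $\partial M$ and using the
Codazzi equation gives $\nabla_\mu h_{ii}=\cot\theta\,\lambda_i(\lambda_1-\lambda_i)$
for $i=2,3$. By minimality, $\nabla_\mu h_{11}=\cot\theta\,|h|^2$. Therefore
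\[
 a\,\partial_\mu a=2q|h|^2-\cot\theta\,\tr(h^3).
\]
A trace-free symmetric $3\times3$ matrix satisfies $|\tr(h^3)|\le|h|^3/\sqrt6$.
Hence
\[
 \frac12\partial_\mu a-qa
 =-\frac{\eps^2q}a-\frac{\cot\theta\,\tr(h^3)}{2a}
 \le\eps|q|+\frac{|\cot\theta|}{2\sqrt6}|h|^2 .
\]
By \eqref{eq:trace} and the inequality of arithmetic and geometric means,
\begin{align*}
 \frac{|\cot\theta|}{2\sqrt6}\int_{\partial M}|h|^2\phi^2
 &\le\frac k{\sqrt6}\int_M\bigl(a|\nabla a|\phi^2+a^2|\phi||\nabla\phi|\bigr)\\
 &\le k\int_M\Bigl(\frac{|\nabla a|^2}{12a}+\frac{a^3}2\Bigr)\phi^2
 +\int_Ma^2|\phi||\nabla\phi| .
\end{align*}
Insert this in \eqref{eq:SSY}, discard the gradient term using $k<1$, and let
$\eps\to0$. We get
\[
 \frac{1-k}2\int_M|h|^3\phi^2
 \le\int_M\bigl(|h||\nabla\phi|^2+|h|^2|\phi||\nabla\phi|\bigr).
\]
Taking $\phi=\zeta^{3/2}$ and applying Young's inequality completes the proof.
\end{proof}

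\begin{remark}
The estimate in \cite[Appendix B]{LLX} has exponent $10/3$ and requires
$k<9\sqrt3/28\approx0.557$. Proposition~\ref{prop:parabolic} lets us work at the
exponent $3$, where the term $q|h|$ cancels and the threshold becomes $k<1$. This
is also the threshold in Theorem~\ref{known:end}. These are the only two places
where the proof of Theorem~\ref{thm:immersed} uses \eqref{eq:angle}.
\end{remark}

\end{document}
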